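# A short proof of the realization theorem for arrowed daisy graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Hadar, answering a question of Li, characterized the intersection graphs of oriented generic surfaces in an oriented 3-manifold with torsion first homology. We give a short constructive proof. We draw the graph on a surface, take parallel copies of that surface, and let the $k$-th and $(k+1)$-st copies meet along the edges of grade $k$. The construction uses a tubular neighbourhood and a partition of unity, and no algebraic topology.

## 1. The theorem

Let $M$ be an oriented smooth 3-manifold, not necessarily compact. A *generic surface* is a smooth map $\varphi\colon F\to M$ of a compact surface $F$ which, over a neighbourhood of each point of its image, is equivalent to one of these models:

- one, two or three coordinate planes in $\mathbb R^3$;
- one or two coordinate half-planes perpendicular to the boundary of a half-space;
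- the Whitney umbrella $(u,v)\mapsto(u^2,uv,v)$, whose singular value is called a *branch point*.

A compact set $X\subset M$ that is locally the image of these models is the image of a generic surface. To obtain $F$, glue the domains of the models, identifying points that have the same image and the same tangent plane. Orienting $F$ is the same as co-orienting its sheets away from the branch points, because an orientation extends over an isolated point.

An *arrowed daisy graph* $G$ is a finite graph, with loops and multiple edges allowed, together with finitely many disjoint circles that carry no vertices. It has the following structure.

- Every vertex has degree 1 or 6.
- Each vertex of degree 1 is marked as a *branch vertex* or a *boundary vertex*. The latter are called DB values in [1].
- At each vertex of degree 6, called a *triple vertex*, the half-edges are divided into three *consecutive pairs*. One half-edge in each pair is *preferred*.

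The *intersection graph* of an oriented generic surface is the closure of its set of multiple points. It is an arrowed daisy graph, whose vertices are the triple points, the branch points and the double points on $\partial M$. At a triple point, the intersection line of two sheets gives a consecutive pair, and the preferred half-edge is the one on the positive side of the third sheet. We call $G$ *realizable in $M$* if it is isomorphic, with all this structure, to such an intersection graph.

A *grading* of $G$ assigns an integer to each edge so that, at each triple vertex, the non-preferred half-edges have a common grade $a$ and the preferred half-edges have grade $a+1$. The number $a$ may depend on the vertex.

**Theorem** (Ben Hadar [1, Theorem 2.7]). *Let $M$ be an oriented 3-manifold such that every element of $H_1(M;\mathbb Z)$ has finite order, and let $G$ be an arrowed daisy graph.*

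1. *If $\partial M=\emptyset$, then $G$ is realizable in $M$ if and only if it has a grading and has no boundary vertices.*
2. *If $\partial M\neq\emptyset$, then $G$ is realizable in $M$ if and only if it has a grading.*

## 2. Earlier work and what is new

Li [7] solved the realization problem without arrows for immersed closed surfaces in 3-space, and asked about the problem with arrows. The only previous complete solution I know of is Ben Hadar's.

The substantial direction is sufficiency. The proof in [1, §3] builds a surface with boundary around a connected graph in $S^3$ and thickens it to a handlebody. It shows that certain meridians form a basis for the first homology of the complement. A case analysis of linking numbers then shows that the boundary of the partial surface is null-homologous there, so a Seifert surface closes it up. Circles, disconnected graphs and boundary vertices are treated by separate arguments. Ben Hadar remarks that this proof is not fully constructive, and that the explicit constructions he knows would lengthen it. His thesis [2] gives an algorithmic construction for the special class of "height-1" graphs.

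**What is new** is the proof of sufficiency in §4. It rests on one observation: a graded arrowed daisy graph, suitably drawn on a surface of large enough genus, is a *permutation chart* whose labels are the grades. The whole realizing surface can then be written down at once. No partial surface has to be closed up, so the handlebody, the homology basis, the linking numbers and the Seifert surface are all unnecessary. The same construction covers circles, disconnected graphs and boundary vertices.

The idea of describing crossing sheets by a labelled graph is not new. Charts are due to Kamada [6]. Carter and Kamada [3, §3] pass from permutation charts on a disc or sphere to generic surfaces, and Casals and Zaslow [5] use a similar construction for Legendrian fronts over arbitrary surfaces. Carter, Kamada and Saito [4] use planar charts to realize prescribed numbers of triple and branch points. No result of these papers is assumed below.

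The proof of necessity in §3 is Ben Hadar's winding-number argument, included for completeness.

## 3. Necessity

Let $\varphi\colon F\to M$ be an oriented generic surface with image $X$. Boundary vertices can occur only if $\partial M\ne\emptyset$. It remains to find a grading.

The signed intersection number of loops with $\varphi$ is a homomorphism $H_1(M;\mathbb Z)\to\mathbb Z$. It vanishes because $H_1(M;\mathbb Z)$ is torsion. Choose a base point off $X$ in each component of $M$. Counting signed crossings along paths from the base points then defines a locally constant function $w\colon M\setminus X\to\mathbb Z$, which increases by 1 when a sheet is crossed in the positive direction.

Near an interior point of an edge, exactly one of the four quadrants lies on the negative side of both sheets. The value of $w$ on that quadrant is constant along the edge. Take it as the grade of the edge.

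At a triple point, choose coordinates in which the sheets are $\{x_j=0\}$, with positive sides $\{x_j>0\}$. Then
$$w=a+\#\{j: x_j>0\}$$
for some integer $a$. So the negative half-axes have grade $a$, and the positive half-axes, which are the preferred ones, have grade $a+1$. ∎

## 4. Sufficiency

Let $G$ be graded, and assume $\partial M\neq\emptyset$ if $G$ has boundary vertices. No hypothesis on $H_1(M;\mathbb Z)$ is needed here.

Add a constant to the grades so that they lie in $\{1,\dots,n-1\}$ for some $n\geq2$, and give the circles grade 1. Let $G_k$ be the union of the closed edges and the circles of grade $k$.

### Step 1. Draw $G$ on a surface

If $G$ has no boundary vertices, start with a small sphere in $M$. Otherwise start with a small hemisphere whose boundary lies on $\partial M$. Place the boundary vertices on the boundary of this surface and the other vertices in its interior.

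Around each triple vertex choose coordinates $(x,y)$. Draw the three consecutive pairs along the three lines $x=0$, $y=0$ and $x=y$. On each line, two of the numbers $0,x,y$ are equal. They are the two largest on one ray of the line and the two smallest on the other. **Put the preferred half-edge on the ray where they are the two largest.**

Complete the edges by smooth arcs in general position, and draw the circles. Remove each crossing by attaching a small handle to the surface, inside $M$, and leading one of the two strands over it.

Now $G$ is embedded in a compact, two-sided, properly embedded surface $\Sigma\subset M$. Identify a tubular neighbourhood of $\Sigma$ with $\Sigma\times\mathbb R$, meeting $\partial M$ in $\partial\Sigma\times\mathbb R$. Write $t$ for the $\mathbb R$-coordinate.

### Step 2. Choose heights

We construct continuous functions $f_1\le\dots\le f_n$ on $\Sigma$ with two properties.

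**(A)** $f_k=f_{k+1}$ exactly on $G_k$.

**(B)** All the $f_k$ are smooth off $G$. Near a point of $G_a$ that is not a vertex, let $s$ be a local coordinate with $G=\{s=0\}$. There the $f_k$ with $k\ne a,a+1$ are smooth, and
$$f_a=m-h|s|,\qquad f_{a+1}=m+h|s|,$$
where $m$ and $h$ are smooth and $h>0$.

*Local solutions.* For each $p\in\Sigma$ choose a small coordinate disc $U_p=\{|z|<1\}$, with $z=x+iy$, centred at $p$. If $p\in\partial\Sigma$, use the half-disc $x\ge0$. We require that $U_p$ contain no vertex except possibly $p$, and that $G\cap U_p$ be as in the table. At a triple vertex use the coordinates of Step 1, rescaled.

If $p\in G$, let $a$ be the least grade at $p$. Start from the constant functions $f^p_k=k$. Then replace $f^p_a$ and $f^p_{a+1}$, and in the last row also $f^p_{a+2}$, by the values in the table, *sorted into increasing order*.

| $p$ | $G\cap U_p$ | new values |
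|---|---|---|
| not on $G$ | empty | none |
| non-vertex point of $G$, or boundary vertex | $y=0$ | $a\pm y$ |
| branch vertex | $y=0,\ x\ge0$ | $a\pm\operatorname{Im}\sqrt z$ |
| triple vertex | $xy(x-y)=0$ | $a,\ a+x,\ a+y$ |

The new values lie in $(a-1,a+1)$, so they never meet the remaining constants. Property (A) on $U_p$ is then immediate in the first three rows. In the last row, by Step 1, the two smallest values agree exactly on the non-preferred rays, and the two largest agree exactly on the preferred rays. These rays have grades $a$ and $a+1$ respectively, so (A) holds. This is the only place where the grading condition is used.

For (B), note that away from the vertices the unsorted values are locally smooth functions, and off $G$ they are distinct. Along an edge or circle exactly two of them meet. Up to sign, their difference is one of
$$2y,\qquad 2\operatorname{Im}\sqrt z=\frac{y}{\operatorname{Re}\sqrt z},\qquad x,\qquad y,\qquad x-y.$$
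In each case the difference has nonzero differential where it vanishes, so it equals $\pm2hs$ with $h$ smooth and positive. Taking $m$ to be the mean of the two values gives (B).

*Averaging.* Choose a smooth partition of unity $(\rho_p)$ subordinate to a finite subcover of $(U_p)$, and put
$$f_k=\sum_p\rho_p\,f^p_k .$$
Each difference $f^p_{k+1}-f^p_k$ is zero on $G_k$ and positive elsewhere, so the same is true of $f_{k+1}-f_k$. This is (A). For (B), use the same $s$ in all the local solutions, and take $m=\sum\rho_pm_p$ and $h=\sum\rho_ph_p>0$.

A vertex $v$ lies in no chart except $U_v$. Hence $\rho_v=1$ near $v$, and there the $f_k$ are exactly the functions given by the table.

### Step 3. Take the union of the graphs

Put
$$X=\bigcup_{k=1}^n\{(p,f_k(p)):p\in\Sigma\}\ \subset\ \Sigma\times\mathbb R\ \subset\ M .$$
This set is compact. Near a point lying on only one of the $n$ graphs, $X$ is a single smooth sheet, transverse to $\partial M$. By (A), every other point of $X$ lies over $G$, and there are four possibilities.

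- **Over a non-vertex point.** By (B), $X$ is locally $\{t=m\pm h|s|\}$. This is the same set as $\{t=m\pm hs\}$, which consists of two smooth sheets crossing transversally.
- **Over a boundary vertex.** $X$ consists of the two half-planes $t-a=\pm y$ in the half-space $x\geq0$.
- **Over a triple vertex.** $X$ consists of the three planes $t-a=0$, $t-a=x$ and $t-a=y$, which are in general position.
- **Over a branch vertex.** Writing $z=(u+iv)^2$ parametrizes $X$ by $(x,y,t-a)=(u^2-v^2,\,2uv,\,v)$. In the coordinates $\bigl(x+(t-a)^2,\ y/2,\ t-a\bigr)$ this is the Whitney umbrella $(u^2,uv,v)$.

Thus $X$ is the image of a generic surface. Away from the branch points every sheet is the graph of a smooth function, so $\partial/\partial t$ co-orients all the sheets consistently. This orients the surface.

By (A) and the list above, projection to $\Sigma$ maps the intersection graph homeomorphically onto $G$, preserving the vertex types and the consecutive pairs.

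Finally, a half-edge at a triple point is preferred exactly when it lies above the third sheet. This happens exactly when the two equal numbers among $0,x,y$ are the two largest. By Step 1, these are the preferred half-edges of $G$. Hence the surface realizes $G$, and the theorem is proved. ∎

## 5. Two complements

The construction also gives two refinements noted in [1]. Neither is needed for the theorem.

**Ordered daisy graphs** [1, §5]. At a triple point the three preferred directions form a basis, so the orientation of $M$ orders them up to even permutation. This ordering can be prescribed freely at every triple vertex. To reverse it, exchange the consecutive pairs drawn on $x=0$ and $y=0$ in Step 1.

**Connected surfaces** [1, Remark 3.6]. Suppose $G\neq\emptyset$. Shift the grades on each component of $G$ so that the least is 1, and let $n-1$ be the largest grade. Then $G_1,\dots,G_{n-1}$ are all nonempty. Since $\Sigma$ is connected, so is $X$. If $F$ is disconnected, two of its components therefore cross along a double line. As in [1], join them by a thin tube through the quadrant on the positive side of both. This preserves the co-orientation and the intersection graph. Repeating the operation makes $F$ connected.
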